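\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sX}{\mathsf X}
\newcommand{\lt}{\mathfrak l}
\allowdisplaybreaks

\begin{document}

\title[Transience and recurrence at high levels]{Path Functionals of Vector-Valued Gaussian Processes at High Levels: Transience, Recurrence and a Critical Logarithm}
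\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $\R^d$-valued Gaussian process with local covariance $\Sigma-Vh^\alpha$. The Pickands-type asymptotics of Ievlev, Novikov and Shashkov for path functionals of $X-ub$ assume $w^\top Vw>0$, where $w$ solves the associated quadratic programme. We replace this assumption by a sharp criterion. Let $I$ be the active set and $r$ the rank of $(V+V^\top)_{II}$. For $\alpha<2$, the Pickands-type formula holds if and only if $(Vw)_I\neq0$ or $r\alpha>2$, in the stationary and in the boundary non-stationary case. For $\alpha=2$ the criterion is still sufficient, and we show that the formula can fail without it even when the Pickands constant is positive. When the criterion fails and the covariance has a second-order expansion, we find the exact asymptotics of exceedance, sojourn and area probabilities. For $r\alpha<2$ they involve a new power of $u$ and a constant built from local time. For $r\alpha=2$ they involve a factor $1/\log u$ and an explicit constant.
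\end{abstract}

\keywords{Vector-valued Gaussian extremes; sojourn time; Pickands constant; local time; critical dimension}
\subjclass[2020]{Primary 60G15; secondary 60G70}
\maketitle

\section{Introduction}

The tail of the supremum of a non-smooth Gaussian process is described by the theory of Pickands and Piterbarg \cite{Pickands,Piterbarg}, and the tail of its sojourn time by that of Berman \cite{Berman}. In both theories high values come in short clusters. A cluster ends because a process conditioned to be high drifts down.

D\k{e}bicki, Hashorva and Wang \cite{DHW} carried this picture over to the event that an $\R^d$-valued process exceeds $ub$ in every coordinate. A quadratic programme selects a direction $w$, and the downward drift at lag $h$ is $w^\top Vw\,h^\alpha$. Their Pickands-type theorems therefore assume
\begin{equation}\label{old}
w^\top Vw>0.
\end{equation}
After their Theorem~2.1 they leave open what happens otherwise. They settle one special case, the supremum of a stationary process with $\alpha=1$, $V$ antisymmetric and $(Vw)_I\ne0$. Ievlev and Kriukov \cite{IK} pass to fields and relax the analogous condition on the variance, but keep \eqref{old}. Sojourn volumes of stationary vector-valued fields are studied in \cite{DHM}. The closest work is that of Ievlev, Novikov and Shashkov \cite{INS}, who obtain exact asymptotics for a large class of path functionals, again under \eqref{old}.

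Condition \eqref{old} fails when $w^\top X$ is smoother than the rest of the process, for example when a smooth common factor is perturbed by rough noise. An exceedance requires both that $w^\top X$ be high and that the transversal part of $X$ lie within $O(1/u)$ of a given point. A cluster can therefore also end because the transversal part moves away and does not return. The problem becomes one of transience and recurrence. Our results are as follows.

\begin{enumerate}[(i)]
\item \emph{The sharp condition.} Theorem~\ref{T1} proves the conclusions of \cite[Theorems 1 and 2]{INS} with \eqref{old} replaced by ``$(Vw)_I\ne0$ or $r\alpha>2$''. Outside this range the formula is false, except possibly when $(\alpha,r)=(2,1)$. In that case Section~\ref{corner} gives a counterexample. This answers the question of \cite{DHW}. We also weaken the global condition on the stationary covariance. For monotone functionals without slack coordinates we remove the no-atom and continuity hypotheses of \cite{INS}.
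\item \emph{The subcritical case $r\alpha<2$.} Theorem~\ref{T2} gives exact asymptotics with a different power of $u$. The constant involves the smooth part of the process observed on a level set of the rough part.
\item \emph{The critical case $r\alpha=2$.} Theorem~\ref{T3} gives exact asymptotics with a factor $1/\log u$ and an explicit constant.
\end{enumerate}

Theorem~\ref{T1} needs no assumption beyond those of \cite{INS}. Theorems~\ref{T2} and~\ref{T3} need second-order information, as Section~\ref{factor} shows they must. We prove them for integral functionals and the plain exceedance event, with all coordinates active and two local exponents. Theorem~\ref{T3} also assumes local nondeterminism. We do not treat longer hierarchies of exponents.

The block decomposition is the double-sum method in the form of \cite{DHW,INS}, and the Bonferroni inclusion for functionals is from \cite{INS}. We use an exponential change of measure, as in \cite{DY}. The trichotomy parallels that for the Wiener sausage \cite{Spitzer} and for polarity of points \cite{Tal,DMX,HLX}. The exponential law in Theorem~\ref{T3} is of Kallianpur--Robbins type \cite{KR}; see \cite{Kono} for fractional Brownian motion. Our proof of it adapts the moment method of Darling and Kac \cite{DK}, with Gaussian concentration in place of the Markov property.

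\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{prelim} contains the assumptions and constants. Sections~\ref{trans} and~\ref{rec} state the theorems, and Section~\ref{ex} gives examples. Appendix~\ref{proofs} proves the theorems, using the lemmas of Appendices~\ref{aux} and~\ref{tech}.

\medskip
\noindent\textbf{Notation.} Vector inequalities are coordinatewise, and $\varphi_\Sigma$ is the $N(0,\Sigma)$ density. Subspaces carry their Euclidean Lebesgue measure $\mes$. The constants $c,C$, and those implied by $\lesssim$, do not depend on $u$.

Fix $b\notin(-\infty,0]^d$. Let $\tilde b$ minimize $x^\top\Sigma^{-1}x$ over $x\ge b$, and put $w=\Sigma^{-1}\tilde b\geq0$. Let $I=\{i:w_i>0\}$ and $J=I^c$. Then $I\neq\emptyset$, $\tilde b_I=b_I$ and $w^\top b=w^\top\Sigma w$; see \cite[Lemma 4.1]{DHW}. Split $J$ into $J_{\rm tan}=\{j:\tilde b_j=b_j\}$ and the slack set $J_{\rm sl}$. The vector $\check u$ equals $u$ on $I$, $1$ on $J_{\rm tan}$ and $1/u$ on $J_{\rm sl}$, and it acts coordinatewise. We also write $w$ for $w_I$.

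\section{Preliminaries}\label{prelim}

\subsection{Gaussian assumptions}
Let $X(t)$, $t\in[0,T]$, be a continuous centered $\R^d$-valued Gaussian process. Put $R(t,s)=\E X(t)X(s)^\top$. We assume that $\Sigma(t)=R(t,t)$ is positive definite and put $\Sigma=\Sigma(0)$. For $h=t-s\ge0$ write
\begin{equation}\label{exp}
\Sigma-R(t,s)=At^\beta+A^\top s^\beta+Vh^\alpha+\cE(t,s),\qquad \alpha\in(0,2],\quad \tau=w^\top Aw .
\end{equation}
One of the following is always assumed.
\begin{itemize}
\item[(R)] $X$ is stationary, $A=0$, $\cE=o(h^\alpha)$ as $h\to0$, and $w^\top(\Sigma-R(h,0))w>0$ for $0<h\le T$. We then set $\beta=\infty$ and read every $t^\beta$ as $0$.
\item[(D)] The function $g(t)=\min_{x\ge b}x^\top\Sigma(t)^{-1}x$ has its unique minimum at $0$. Moreover $\beta>0$, $\tau>0$, $\cE=o(h^\alpha+t^\beta)$ as $t\to0$, and $\E|X(t)-X(s)|^2\lesssim h^{\min(\alpha,\beta)}$ near $0$.
\end{itemize}
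Assumption (D) is $\mathbf D_1$--$\mathbf D_3$ of \cite{INS} without \eqref{old}. Assumption (R) is $\mathbf R_1$--$\mathbf R_2$ without \eqref{old}, and with $\mathbf R_1$ required only in the direction $w$. Put
\[
\Theta_u=\int_0^Te^{-\tau u^2t^\beta}\,dt .
\]
Thus $\Theta_u=T$ under (R), and $\Theta_u\sim\Gamma(1+1/\beta)\,\tau^{-1/\beta}u^{-2/\beta}$ under (D).

\subsection{Class of functionals}
Fix a level $L$. As in \cite{INS}, for each compact $E\subset\R$ let $\Gamma_E$ be a Borel functional on $C(E,\R^d)$, with the following properties.
\begin{itemize}
\item[(B1)] If $\Gamma_E(f)>L$, then $\Gamma_{E\cup E'}(f)>L$ and $f>0$ somewhere on $E$. If $\Gamma_{E\cup E'}(f)>L$, then $\Gamma_E(f)>L$ or $f>0$ somewhere on $E'$.
\item[(B2)] For some $\lambda$ and all $a>0$, $a'\in\R$, we have $\Gamma_{aE+a'}(f)>a^\lambda L$ if and only if $\Gamma_E(f(a\,\cdot+a'))>L$.
\end{itemize}
By (B2), property (B1) also holds at the levels $a^\lambda L$.

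\subsection{Pickands constants}
Let $Y_{\alpha,V}$ be the centered Gaussian process with covariance $Vt^\alpha+V^\top s^\alpha-V(t-s)^\alpha$ for $t\ge s\ge0$. It is self-similar and has stationary increments. Whenever we use it, this kernel is a limit of covariances (see the proof of Lemma~\ref{local}). In particular, $V+V^\top$ is non-negative definite if $\alpha\le\beta$. Put
\[
W(t)=\big(Y_{\alpha,V_{II}}(t)-(Vw)_It^\alpha\big)1_{\alpha\le\beta}-(Aw)_It^\beta1_{\alpha\ge\beta},
\]
and define a measure on paths by
\begin{equation}\label{mu}
\mu(\cdot)=\int_{\R^d}e^{w^\top x_I-\frac12x_J^\top(\Sigma^{-1})_{JJ}x_J}\,
\PP\big\{(W-x_I,\,-x_{J_{\rm tan}},\,(\tilde b-b)_{J_{\rm sl}})\in\cdot\big\}\,dx .
\end{equation}
The preconstant of \cite{INS} is $H(S)=\mu\{\Gamma_{[0,S]}>L\}$. Our regularity assumption is:
\begin{itemize}
\item[(B3)] For each $S>0$, the boundary of $\{\Gamma_{[0,S]}>L\}$ in $C([0,S],\R^d)$ is $\mu$-null.
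\end{itemize}

\begin{remark}
The no-atom and continuity assumptions of \cite{INS} imply (B3). If $J_{\rm sl}=\emptyset$ and $\Gamma_E$ is non-decreasing in $f$, then (B3) is automatic at every level. Indeed, if $f-x$ is a boundary point, then $f-x+\eps\1$ lies in the set and $f-x-\eps\1$ does not, for every $\eps>0$. So each line parallel to $\1$ contains at most one such $x$, and Fubini's theorem applies.
\end{remark}

\section{Transient case}\label{trans}

Let $r$ be the rank of $(V+V^\top)_{II}$. The transience condition is
\begin{equation}\tag{T}\label{TT}
(Vw)_I\ne0\qquad\text{or}\qquad r\alpha>2 .
\end{equation}
It is implied by \eqref{old}.

\begin{theorem}\label{T1}
Assume (R) or (D), (B1)--(B3), and $H\not\equiv0$. Put
\[
p(u)=\PP\big\{\Gamma_{[0,T]}(\check u(X-ub))>Lu^{-2\lambda/\min(\alpha,\beta)}\big\}.
\]
\begin{enumerate}[(a)]
\item If $\alpha<\beta$ and \eqref{TT} holds, then $\mathcal H=\lim_{S\to\infty}H(S)/S$ exists in $(0,\infty)$, and
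\begin{equation}\label{main}
p(u)\sim\mathcal H\,\Theta_u\,u^{2/\alpha-|I|}\varphi_\Sigma(u\tilde b).
\end{equation}
\item If $\alpha<\beta$, \eqref{TT} fails and $(\alpha,r)\ne(2,1)$, then $H(S)=o(S)$ and
\[
p(u)=o\big(\Theta_uu^{2/\alpha-|I|}\varphi_\Sigma(u\tilde b)\big).
\]
\item If $\alpha\ge\beta$, then for every $V$ the limit $H(\infty)$ lies in $(0,\infty)$, and $p(u)\sim H(\infty)u^{-|I|}\varphi_\Sigma(u\tilde b)$.
\end{enumerate}
\end{theorem}

The case omitted in (b) cannot occur under (R). There $\alpha=2$ and $w^\top Vw=0$ would make the increments of $w^\top X$ of size $o(h)$ in $L^2$, so $w^\top X$ would be constant. Under (D) the case can occur, and \eqref{main} can then fail although $\mathcal H>0$; see Section~\ref{corner}.

\section{Recurrent case}\label{rec}

In this section $I=\{1,\dots,d\}$, $\alpha<\beta$, $V=V^\top\ne0$ and $Vw=0$. Let $\Pi$ be the orthogonal projection onto $\cN=\ker V$. Let $\Pi^\perp=\Id-\Pi$ be the projection onto $\cR=\cN^\perp$, which has dimension $r$. We assume that the smooth part $\Pi X$ has its own exponent.
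\begin{itemize}
\item[(E)] There are $\kappa\in(\alpha,2]$ and a matrix $U=\Pi U\Pi$, with $w^\top Uw>0$ if $\kappa<\beta$, such that, with $\nu=\min(\kappa,\beta)$ and in the same limit as in (R) or (D),
\begin{gather*}
\Pi\cE\Pi=Uh^\kappa+o(h^\kappa+t^\beta),\qquad \|\Pi\cE\|+\|\cE\Pi\|=o(h^{(\alpha+\kappa)/2}+t^\beta),\\
\E|\Pi(X(t)-X(s))|^2\lesssim h^\nu .
\end{gather*}
\end{itemize}
Under (R), for instance, (E) holds if $\cE=U'h^\kappa+o(h^\kappa)$ with $w^\top U'w>0$.

Let $\psi\ge0$ be Borel, coordinatewise non-decreasing and of polynomial growth, with $\{\psi>0\}=(0,\infty)^d$. We study
\[
\Psi_u(E)=\int_E\psi\big(u(X(t)-ub)\big)\,dt .
\]
This covers the sojourn time and the positive area. The event $\{\Psi_u([0,T])>0\}$ is the plain exceedance event $\{\exists t:X(t)>ub\}$. For $z\in\cN$ put
\[
\bar\psi(z)=\int_{\cR}\psi(y+z)\,dy .
\]
This is finite, and it is positive exactly on the open cone $\cO=\Pi\big((0,\infty)^d\big)$.

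Let $Y=Y_{\alpha,V}$, which takes values in $\cR$. Independently of $Y$, let
\[
Z(t)=\big(Y_{\kappa,U}(t)-Uw\,t^\kappa\big)1_{\kappa\le\beta}-\Pi Aw\,t^\beta1_{\kappa\ge\beta},
\]
which takes values in $\cN$. If $r\alpha<2$, then $Y$ has square-integrable local times $\lt^y(dt)$; see \cite{Pitt,GH}. Put
\[
H^*(S)=\int_{\cR}\int_{\cN}e^{w^\top z}\,\PP\Big\{\int_0^S\bar\psi(Z(t)-z)\,\lt^y(dt)>L\Big\}\,dz\,dy .
\]

\begin{theorem}[Subcritical case]\label{T2}
Assume (R) or (D), (E), and $r\alpha<2$. Put $\eta_u=u^{\alpha/\nu-1}$. For every $L\ge0$,
\[
\PP\{\Psi_u([0,T])>Lu^{-2/\nu}\eta_u^r\}\sim\eta_u^{-r}u^{-d}\varphi_\Sigma(ub)\times
\begin{cases}\mathcal H^*\,\Theta_u\,u^{2/\kappa},&\kappa<\beta,\\ H^*(\infty),&\kappa\ge\beta,\end{cases}
\]
where $\mathcal H^*=\lim_{S\to\infty}H^*(S)/S$. In each case the constant exists and lies in $(0,\infty)$.
\end{theorem}

In the critical case we also need local nondeterminism and decorrelation between scales. Let $\cF_t=\sigma(X(v),v\le t)$ and $\delta_hX=\Pi^\perp(X(t+h)-X(t))$.
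\begin{itemize}
\item[(N)] There are $c,\theta>0$ such that, for all small $0<h\le h'$ (and small $t$ under (D)),
\[
\cov(\delta_hX\mid\cF_t)\succeq ch^\alpha\Pi^\perp,\qquad
\|\cov(\delta_hX,\delta_{h'}X)\|\lesssim(hh')^{\alpha/2}(h/h')^\theta .
\]
\end{itemize}

\begin{theorem}[Critical case]\label{T3}
Assume (R) or (D), (E), (N), and $r\alpha=2$. Put
\[
c_V=\det(4\pi V|_{\cR})^{-1/2},\qquad G_u=c_V\Big(\frac2\alpha-\frac2\nu\Big)u^{-r}\log u .
\]
For every $L\ge0$,
\[
\PP\{\Psi_u([0,T])>LG_u\}\sim\frac{\Theta_u}{G_u}\,u^{-d}\varphi_\Sigma(ub)\int_{\cO}\exp\Big(-w^\top z-\frac{L}{\bar\psi(z)}\Big)\,dz .
\]
\end{theorem}

\section{Examples}\label{ex}

\subsection{A smooth common factor}\label{factor}
Let $d\geq2$ and $0<\alpha<\kappa\le2$. Let $\zeta_0,\dots,\zeta_d$ be independent centered stationary Gaussian processes, where $\zeta_0$ has covariance $e^{-|h|^\kappa}$ and the others have covariance $e^{-|h|^\alpha}$. Put
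\[
X_i=\zeta_0+\zeta_i-\frac1d\sum_{j=1}^d\zeta_j,\qquad b=\1 .
\]
Then $\Pi=\1\1^\top/d$, $\Sigma=d\Pi+\Pi^\perp$, $w=\1/d$, $V=\Pi^\perp$, $U=d\Pi$ and $r=d-1$. The process satisfies every Gaussian assumption of \cite{INS} except \eqref{old}, and it satisfies (E).

If $r\alpha=2$, then $\alpha\le1$. The second bound in (N) holds with $\theta=\alpha/2$, because $e^{-|h|^\alpha}$ is $\alpha$-H\"older. The first holds because a stationary process with spectral density at least $c(1+|\omega|)^{-1-\alpha}$ has prediction variance at least $c'h^\alpha$ at small lags $h$ \cite{Pitt,Xiao}. Theorems~\ref{T1}--\ref{T3} give, with positive constants $C_1,C_2$,
\[
\frac{\PP\{\exists t\le T:\min_iX_i(t)>u\}}{T\,\PP\{\zeta_0(0)>u\}}\sim
\begin{cases}
C_1\,u^{2/\alpha-r},&r\alpha>2,\\[2pt]
\dfrac{2^{r/2}}{(r-2/\kappa)\log u},&r\alpha=2,\\[8pt]
C_2\,u^{(2-r\alpha)/\kappa},&r\alpha<2 .
\end{cases}
\]
The last two lines depend on $\kappa$, so the first-order data $(\Sigma,V,\alpha)$ do not determine them. Dividing $X(t)$ by $1+t^\beta$ gives examples of (D).

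\subsection{The case $(\alpha,r)=(2,1)$}\label{corner}
In this subsection $(Z,Y,N)$ starts from a standard Gaussian vector in $\R^3$ and solves
\[
Z'=tN,\qquad Y'=N,\qquad N'=-tZ-Y .
\]
The flow is orthogonal, so $(Z,Y,N)(t)$ is standard Gaussian and its norm is constant. Put $X=(Z+Y,Z-Y)/(1+t^8)$ and $b=(1,1)$. Taylor's formula gives (D) with $\Sigma=2\Id$, $w=(\frac12,\frac12)$, $\alpha=2$, $\beta=8$, $\tau=1$ and $V=\frac12vv^\top$, where $v=(1,-1)$.

For the plain exceedance event, $H(S)=2\int_0^\infty e^{-z}(S\,\E|N|+2z)\,dz$. So $\mathcal H=2\E|N|>0$, and \eqref{main} would read $p(u)\sim\pi^{-1}\Theta_u\phi(u)/u$, where $\phi$ is the standard normal density. We show that $p(u)$ is asymptotically at most half of this.

Put $K=\log u$. The event $Z^2+Y^2+N^2>u^2+K^2$ has negligible probability. By Lemma~\ref{blocks}(i), exceedances before time $\eps u^{-1/4}$ contribute a fraction $O(\eps)$. At any remaining exceedance time $t$ we have $Z>u(1+t^8)+|Y|$, and hence
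\[
2u^2t^8+2u|Y|+N^2\le K^2 .
\]
Within distance $2K/(ut)$ of $t$ the equations give $N'=-tu(1+o(1))$. So $N$ has a zero $t^*$ there, and $Y(t^*)\ge Y(t)\ge-K^2/u$. Between $t$ and $t^*$ we have $|Y|\lesssim K^2/(ut)$, and $(Z-tY)'=-Y$. Therefore
\[
Z(t^*)-t^*Y(t^*)\ge u(1+t^{*8})-o(1/u).
\]
By Rice's formula, the expected number of such zeros with $\frac\eps2u^{-1/4}\le t^*\le2Ku^{-1/4}$ is at most
\[
(1+o(1))\int\phi(0)\,tu\,\frac{\phi(u)}u\,e^{-u^2t^8}\int_{-K^2/u}^\infty\phi(y)e^{-uty}\,dy\,dt\le\frac{1+o(1)}{2\pi}\,\Theta_u\frac{\phi(u)}u .
\]
Letting $\eps\to0$ proves the claim.

\appendix

\section{Proofs of the main claims}\label{proofs}

All three appendices use two scalings.
\begin{itemize}
\item \emph{Scaling I:} $\nu=\min(\alpha,\beta)$ and $D=u\Id$ on $\R^I$.
\item \emph{Scaling II,} under (E): $\nu=\min(\kappa,\beta)$ and $D=u\Pi+u\eta_u\Pi^\perp$.
\end{itemize}
In both, put
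\[
\ell=u^{-2/\nu},\qquad a_u=\varphi_\Sigma(u\tilde b)/\det D,\qquad x_t=D(X_I(t)-ub_I).
\]
Define the cone $\K=\{x\in\R^I:|x|\le w^\top x/\min_{i\in I}w_i\}$ and the events
\[
\sX(E)=\{\exists t\in E:X(t)>ub\},\qquad \sC(E)=\{\exists t\in E:x_t\in\K\},
\]
where $E$ is intersected with $[0,T]$. Since $Dw=uw$ and $\|D\|\le u$, we have $\sX(E)\subset\sC(E)$.

The \emph{window} $W_u$ is $[0,T]$ under (R) and $[0,\Lambda u^{-2/\beta}]$ under (D). Estimates on $W_u$ may depend on the fixed number $\Lambda$. We call $\nu<\beta$ the \emph{long} regime and $\nu=\beta$ the \emph{short} regime.

\subsection{Proof of Theorem~\ref{T1}}
Use Scaling I. By (B1)--(B3) and Lemma~\ref{local}, hypothesis \eqref{loc} of Lemma~\ref{glue} holds. This proves (c).

For (a) it remains to check \eqref{pair}. We use Lemma~\ref{blocks} and its notation. Lags below $\ell$ are covered by its part (i). Lags above $\delta$ occur only under (R), where $\sigma^2\ge c$, so part (i) covers them too. For the other lags there are three cases.
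\begin{itemize}
\item If $w^\top Vw>0$, then $u^2\sigma^2\ge ck^\alpha-1$, and part (i) suffices.
\item If $w^\top Vw=0$ and $(Vw)_I\ne0$, then $(V+V^\top)_{II}w=0$ by non-negative definiteness. Hence $((V-V^\top)w)_I=2(Vw)_I\ne0$, and part (ii) gives the factor $e^{-ck^{\alpha/2}}$.
\item If $r\alpha>2$, part (ii) gives the summable factor $k^{-r\alpha/2}$.
\end{itemize}

For (b), let $H^\sharp(S)=\mu\{\exists t\le S:f_I(t)\ge0\}$, so that $H\le H^\sharp$. By (B1), a union bound over blocks of length $S\ell$, and Lemmas~\ref{local} and~\ref{blocks}(iii),
\[
\limsup_{u\to\infty}\frac{p(u)}{a_u\Theta_u/\ell}\le\frac{H^\sharp(S)}S .
\]
So it suffices to show that $H^\sharp(S)=o(S)$.

Since \eqref{TT} fails, $W=Y_{\alpha,V_{II}}$ has no drift and lives in an $r$-dimensional subspace of $w^\perp$. If $r=0$, then $H^\sharp$ is constant. Otherwise let $B_\rho$ be the ball of radius $\rho$ in that subspace. If $W(t)\ge x$, then $z=-w^\top x\ge0$ and $|W(t)-x|\le Cz$. Hence
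\[
H^\sharp(S)\lesssim\int_0^\infty e^{-z}z^{|I|-1-r}\,\E\mes\big(W([0,S])+B_{Cz}\big)\,dz\lesssim\E\mes\big(W([0,S])+B_1\big),
\]
where we covered $B_{Cz}$ by $O((1+z)^r)$ unit balls. By self-similarity and dominated convergence, the right side equals $S^{r\alpha/2}\big(\E\mes W([0,1])+o(1)\big)$. This is $o(S)$ if $r\alpha<2$. If $r\alpha=2$, then $\alpha<2$, and it is $o(S)$ by Lemma~\ref{null}.\qed

\subsection{Proof of Theorem~\ref{T2}}
Use Scaling II, with $\chi_u,\mu_u,\mu$ as in Lemma~\ref{local}. Note that $\det D=u^d\eta_u^r$. For $y\in\cR$, $z\in\cN$ and $0<\eta\le1$ put
\[
k_\eta(y+z)=\eta^{-r}\psi(y/\eta+z),\qquad\xi_\eta(f)=\int_0^Sk_\eta(f(t))\,dt .
\]
Then $\{k_\eta>0\}\subset\K$ and $\Psi_u([s,s+S\ell])=\ell\eta_u^r\,\xi_{\eta_u}(\chi_u)$. Being monotone, $\psi$ is continuous almost everywhere. So, by Fubini's theorem, each $\xi_\eta$ is continuous $\mu$-almost everywhere.

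\emph{Step 1: a second moment.} We claim that
\begin{equation}\label{L2}
\int(\xi_\eta-\xi_{\eta'})^2\,d\mu_u\to0\qquad\text{as }u\to\infty\text{ and }\eta,\eta'\to0\text{ with }\eta,\eta'\ge\eta_u .
\end{equation}
Fix $t<t'$, put $h=t'-t$, and write $f(t)=y+z$ and $f(t')=y'+z'$. Let
\[
M=\int k_\eta(f(t))\,k_{\eta'}(f(t'))\,d\mu_u .
\]
We have $k_\eta(y+z)e^{-w^\top z/2}\lesssim\eta^{-r}e^{-c|z|-c|y|/\eta}$. So the change of measure \eqref{tilt} at the two corresponding times gives
\[
M\lesssim\det D\cdot(\eta\eta')^{-r}\,\E_Q\,e^{-c(|z|+|z'|+|y|/\eta+|y'|/\eta')}.
\]
If $h\ge\eta_u^{2/\alpha}$, the real lag $h\ell$ is at least $u^{-2/\alpha}$. Then by \eqref{nondeg} the density of $(y+z,y')$ is $\lesssim h^{-r\alpha/2}/\det D$. For smaller $h$, use that the density of $y+z$ is $\lesssim1/\det D$ and that $\eta'^{-r}\le h^{-r\alpha/2}$. In both cases $M\lesssim h^{-r\alpha/2}$, which is integrable over $[0,S]^2$.

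The same estimate shows that the region $|z|+|z'|>K$ contributes $O(e^{-cK/2}h^{-r\alpha/2})$. In computing $\lim M$ we may therefore take $\psi$ bounded and boundedly supported.

Repeat the computation of Lemma~\ref{local}, conditioning at the time $t$ instead of $0$. The $\mu_u$-density of $(y+z,y')$ converges locally uniformly to a continuous function $m$. The conditional law of $z'-z$ converges to a Gaussian law $\pi$. This law does not depend on the conditioning values, because the limiting rough and smooth increments are independent. Substituting $y=\eta y_1$ and $y'=\eta'y_2$ and using bounded convergence, we get
\[
M\to\iint m(z,0)\,\bar\psi(z)\,\bar\psi(z+v)\,\pi(dv)\,dz .
\]
The limit does not depend on how $\eta,\eta'$ tend to $0$. Expanding the square proves \eqref{L2}.

\emph{Step 2: positive levels.} By \eqref{L2} and \eqref{fatou}, $\xi_\eta$ converges in $L^2(\mu)$ to some $\xi_0$. For $f=Y+Z-y-z$, the measure $\xi_\eta(f)\,dy$ converges weakly to $\int_0^S\bar\psi(Z(t)-z)\delta_{Y(t)}\,dt$. Hence
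\[
\xi_0=\int_0^S\bar\psi(Z(t)-z)\,\lt^y(dt)\qquad\text{and}\qquad H^*(S)=\mu\{\xi_0>L\}.
\]

Suppose $\bar\psi(z)>0$ and $\eps>0$. The set $\{y:y+z+\eps\1>0\}$ contains a neighbourhood of the closure of the bounded set $\{y:y+z>0\}$. So $\bar\psi(z+\eps\Pi\1)>\bar\psi(z)$. Thus for $L>0$ each line parallel to $\Pi\1$ contains at most one $z$ with $\xi_0=L$, and $\mu\{\xi_0=L\}=0$.

Apply Lemma~\ref{local} to $\xi_\eta$ with $\eta$ fixed. Then use \eqref{L2} and Chebyshev's inequality, and let $\eta\to0$. This gives $\mu_u\{\xi_{\eta_u}>L\}\to H^*(S)$ for $L>0$. Also $H^*(S)>0$, because $\bar\psi(z+v\Pi\1)\to\infty$ locally uniformly as $v\to\infty$.

\emph{Step 3: the level $L=0$.} Step 2 gives $\liminf\mu_u\{\xi_{\eta_u}>0\}\ge\mu\{\xi_0>0\}$. For the upper bound, if $\eta\ge\eta_u$, then $\{\xi_{\eta_u}>0\}$ lies in the closed set
\[
\big\{\exists t\le S:\ \Pi f(t)\in\overline{\cO},\ \ \eta^{-1}\Pi^\perp f(t)+\Pi f(t)\in\K\big\}.
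\]
As $\eta\downarrow0$ these sets decrease to $\{\exists t\le S:f(t)\in\overline\cO\}$. We have $\overline\cO+\eps\Pi\1\subset\cO$, and a shift by $\eps\Pi\1$ changes $\mu$ by a factor $e^{\pm\eps w^\top\1}$. Therefore
\[
\limsup\mu_u\{\xi_{\eta_u}>0\}\le\mu\{\exists t\le S:f(t)\in\cO\}.
\]
The event on the right says that $Y(t)=y$ at a time when $Z(t)-z\in\cO$. Apply Lemma~\ref{range} to the rational intervals on which $Z-z\in\cO$. It shows that $\xi_0>0$ almost everywhere on this event. So \eqref{loc} holds for $L=0$ as well.

\emph{Step 4.} If $\kappa<\beta$, then (E) and, under (R), the positivity assumption give
\begin{equation}\label{sig}
u^2\var\big(w^\top(X(t)-X(s))\big)\ge c(|t-s|/\ell)^\kappa-1,\qquad s,t\in W_u .
\end{equation}
So Lemma~\ref{blocks}(i) yields \eqref{pair}. Lemma~\ref{glue} completes the proof in both regimes.\qed

\subsection{Proof of Theorem~\ref{T3}}
Let $\nu=\min(\kappa,\beta)$ and $\ell=u^{-2/\nu}$. Put
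\[
\ell_0=u^{-2/\alpha}=u^{-r},\quad n=\log(\ell/\ell_0),\quad\ell'=\ell e^{-\sqrt n},\quad h_1=\ell_0e^{\sqrt n},\quad h_2=\ell'e^{-\sqrt n}.
\]
Then $G_u=c_Vnu^{-r}$. Put $a_u^0=u^{-d}\varphi_\Sigma(ub)$, and call a probability \emph{negligible} if it is $O(e^{-n^3})$.

Consider a block $B=[s,s+\ell']$ with $u^2s^\beta\le\sqrt n$. Under (R) we may take $s=0$. Let $\PP_z$ be the conditional law given $u\Pi(X(s)-ub)=z$, where $|z|\le n^2$. Put $y(t)=\Pi^\perp(X(t)-ub)$. In Steps 1--3 all estimates are uniform in $s$, in $z$, and in $t,t+h\in[s,s+2\ell']$. Fix a small $\eps>0$.

\emph{Step 1: conditional moments.} We have $w\in\cN$ and $\Sigma(s)=\Sigma+O(\sqrt n\,u^{-2})$. So regression gives
\[
\E_zX(t)=R(t,s)\big(uw+O(n^2/u)\big),
\]
where the error vector does not depend on $t$. This has three consequences.

First, by \eqref{Delta} and (E), the mean of $u\Pi(X(t)-X(s))$ is $o(1+u^2s^\beta)$. By Dudley's bound, its centered part has expected supremum $O(e^{-c\sqrt n})$. So by the Borell--TIS inequality, outside a negligible event,
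\begin{equation}\label{freeze}
\sup_{t\in B}u|\Pi(X(t)-X(s))|\le\eps(1+u^2s^\beta).
\end{equation}

Second, $y(t)$ has mean $o(1)$. Its density is bounded and equals $(1+o(1))q$ at points tending to $0$. Here $q$ is the density at $0$ of $\Pi^\perp X(0)$ given $\Pi X(0)=0$.

Third, write $w^\top X(s)=w^\top X(t)+w^\top(X(s)-X(t))$. Apply \eqref{Delta} and (E) to the first term and Cauchy--Schwarz to the second. This gives
\begin{equation}\label{meany}
|\E_z\delta_hX|\le o\big(uh^{(\alpha+\kappa)/2}\big)+Cuh^{\alpha/2}\ell'^{\nu/2}+Cn^2/u=o(h^{\alpha/2})+O(n^2/u).
\end{equation}

\emph{Step 2: the potential is almost deterministic.} Given $\cF_t$, the increment $\delta_hX$ is Gaussian on $\cR$. Let $m_t(h)$ be its conditional mean. By (N), its conditional covariance $C_t(h)$ is comparable to $h^\alpha\Id$. Put
\[
\Phi_t=\int_{h_1}^{h_2}\varphi_{C_t(h)}(m_t(h))\,dh,\qquad\mathsf G_t=\{|\Phi_t-c_Vn|\le\eps n\}\in\cF_t .
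\]
We claim that for $|y|\le2n^3/u$,
\begin{equation}\label{conc}
\PP_z\{\mathsf G_t^c\mid y(t)=y\}\le2e^{-cn}.
\end{equation}

Work under this conditional law, and let $h_1\le h\le h_2$. By \eqref{Delta} and Cauchy--Schwarz, the covariance of $h^{-\alpha/2}\delta_hX$ with $(X(t),X(s))$ tends to $0$. Together with \eqref{meany} and \eqref{incr}, this shows that $\delta_hX$ has mean $o(h^{\alpha/2})$ and covariance $(2V+o(1))h^\alpha$. Its density at $0$ is therefore $(c_V+o(1))/h$. This density is the expectation of the integrand of $\Phi_t$. So $\Phi_t$ has mean $(c_V+o(1))n$.

Next, since $r\alpha/2=1$,
\[
\Phi_t=\int_{h_1}^{h_2}F_h\big(h^{-\alpha/2}m_t(h)\big)\,\frac{dh}h
\]
with uniformly Lipschitz functions $F_h$. So $\Phi_t$ is a $C\sqrt n$-Lipschitz function of the Gaussian element $h^{-\alpha/2}m_t(h)$ of $L^2([h_1,h_2],dh/h)$. Projection and conditioning decrease Gaussian covariances. Hence the covariance operator of this element is dominated by that of $h^{-\alpha/2}\delta_hX$ under $\PP$. The latter has bounded norm, by (N) and Schur's test. Gaussian concentration gives \eqref{conc}.

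Let $f\ge0$ be a fixed bounded function on $\cR$ with bounded support and $\bar f=\int f>0$. The density $\varphi_{C_t(h)}$ has Lipschitz constant $O(h^{-1-\alpha/2})$, and $n^3u^{-1}h_1^{-\alpha/2}\to0$. So on $\{u|y(t)|\le2n^3\}$,
\begin{equation}\label{pot}
\E\Big[\int_{h_1}^{h_2}f(uy(t+h))\,dh\Bigm|\cF_t\Big]=u^{-r}\bar f\,(\Phi_t+o(1)).
\end{equation}
Moreover, $\E[f(uy(t+h))\mid\cF_t]\lesssim\min(1,\ell_0/h)$ always holds. So the lags in $[0,2\ell']\setminus[h_1,h_2]$ contribute $O(u^{-r}\sqrt n)$.

\emph{Step 3: the hitting probability.} Put $\theta_u=q\ell'/(c_Vn)$. We claim that
\begin{equation}\label{hit}
\PP_z\{\exists t\in B:u|y(t)|\le n^3\}\le(1+o(1))\theta_u .
\end{equation}
Take a grid of mesh $\ell_0$ in $B$. Let $t^*$ be the first grid point with $u|y(t^*)|\le2n^3$. By \eqref{meany} and Borell--TIS, outside a negligible event $uy$ oscillates by less than $n^3$ on every cell. So it suffices to bound the probability that $t^*$ exists.

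By \eqref{conc}, the probability that $t^*$ exists and $\mathsf G_{t^*}$ fails is
\[
\lesssim(\ell'/\ell_0)(n^3/u)^re^{-cn}=o(\theta_u).
\]
By \eqref{pot}, applied on each event $\{t^*=t\}\cap\mathsf G_t$,
\[
\PP_z\{t^*\text{ exists},\,\mathsf G_{t^*}\}\,u^{-r}\bar f\,(c_V-2\eps)n\le\E_z\int_s^{s+\ell'+h_2}f(uy(t))\,dt\sim q\ell'u^{-r}\bar f .
\]
Letting $\eps\to0$ proves \eqref{hit}.

\emph{Step 4: the exponential law.} Put $\xi_t=G_u^{-1}\int_s^tf(uy(v))\,dv$ and $\xi=\xi_{s+\ell'}$. Then $\E_z\xi\sim\bar f\theta_u$, and for $k\ge2$,
\[
\E_z\xi^k=k(k-1)\,\E_z\int_B\xi_t^{k-2}\,\E[\xi-\xi_t\mid\cF_t]\,d\xi_t .
\]
The inner conditional expectation is bounded, so $\E_z\xi^k\lesssim\theta_u$ for each $k$. By \eqref{pot} it equals $\bar f+O(\eps)$ whenever $f(uy(t))>0$, $\mathsf G_t$ holds and $t\le s+\ell'-h_2$.

Let $\xi'$ be the part of $\xi$ collected at all other times. Then $\E_z\xi'=o(\theta_u)$ by \eqref{conc}, and
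\[
\E_z\xi^{k-2}\xi'\le(\E_z\xi')^{1/2}(\E_z\xi^{2k-3})^{1/2}=o(\theta_u).
\]
Thus $\E_z\xi^k=k\bar f\,\E_z\xi^{k-1}+o(\theta_u)$, and $\E_z\xi^k\sim k!\,\bar f^k\theta_u$. By the method of moments, the measures $v\,\PP_z\{\xi\in dv\}/\theta_u$ converge weakly to $v\bar f^{-1}e^{-v/\bar f}dv$. Hence
\begin{equation}\label{explaw}
\PP_z\{\xi>L\}\sim\theta_ue^{-L/\bar f}
\end{equation}
for $L>0$. For $L=0$ the lower bound follows by letting $L\downarrow0$, and the upper bound is \eqref{hit}.

\emph{Step 5: one block.} By Lemma~\ref{blocks}(i) in Scaling II, the part of $\sX(B)$ with $|z|>n^2$ has probability $\lesssim u^Ce^{-cn^2}a_u^0$, which we may ignore. For $|z|\le n^2$, expanding the Gaussian density $\rho(z)$ of $u\Pi(X(s)-ub)$ gives
\[
\rho(z)\,\theta_u=(1+o(1))\,\frac{\ell'a_u^0}{G_u}\exp\big(-w^\top z-(1+o(1))\tau u^2s^\beta\big).
\]
If \eqref{freeze} holds and $X(t)>ub$ for some $t\in B$, then $u|y(t)|\le n^3$ and $c|z|\le w^\top z+C\eps(1+u^2s^\beta)$. So \eqref{hit} supplies an integrable majorant in $z$, and
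\begin{equation}\label{blk1}
\PP\{\sX(B)\}\lesssim\ell'a_u^0G_u^{-1}e^{-\tau u^2s^\beta/2}.
\end{equation}

For $s\in W_u$, \eqref{freeze} places $\psi(u(X(t)-ub))$ between the two values $\psi(uy(t)+z\pm C\eps\1)$. Apply \eqref{explaw} with $f(y)=\psi(y+z\pm C\eps\1)$, integrate over $z$, and let $\eps\to0$. Write $\mathcal J(L)$ for the integral in the theorem. We obtain, uniformly for $s\in W_u$,
\begin{equation}\label{blk2}
\PP\{\Psi_u(B)>LG_u\}\sim\ell'a_u^0G_u^{-1}e^{-\tau u^2s^\beta}\mathcal J(L).
\end{equation}

\emph{Step 6: summation.} Under (D), exceedances outside $W_u$ contribute a fraction that vanishes as $\Lambda\to\infty$. This follows from \eqref{blk1} while $u^2s^\beta\le\sqrt n$, and from Lemma~\ref{blocks}(iii) in Scaling I beyond that.

Cut $W_u$ into blocks $B_j$ of length $\ell'$. A final shorter block is controlled by \eqref{blk1}. Put $\Xi_j=\Psi_u(B_j)/G_u$ and $\Xi=\sum_j\Xi_j$. For $s,t\in W_u$ at distance $h$, Lemma~\ref{blocks}(i),(ii) in Scaling I give
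\[
\E\,\psi(u(X(s)-ub))\,\psi(u(X(t)-ub))\lesssim a_u^0\min(1,\ell_0/h)\,e^{-c(h/\ell)^\kappa}.
\]
The last factor comes from \eqref{sig} if $\kappa<\beta$, and from $h\le\Lambda\ell$ otherwise. The set of $s$ such that $s$ and $s+h$ lie in different blocks has measure $\lesssim|W_u|\min(1,h/\ell')$. Therefore
\[
\sum_{i\ne j}\E\,\Xi_i\Xi_j\lesssim\frac{a_u^0|W_u|\ell_0}{G_u^2}\int_0^\infty\min\Big(\frac1{\ell'},\frac1h\Big)e^{-c(h/\ell)^\kappa}dh\lesssim\frac{a_u^0|W_u|}{G_u\sqrt n},
\]
which is of smaller order than the main term.

Let $L>\eps>0$. Since $\sum_{i\ne j}\Xi_i\Xi_j\ge\Xi(\Xi-\max_j\Xi_j)$, we have
\[
\bigcup_j\{\Xi_j>L\}\subset\{\Xi>L\}\subset\bigcup_j\{\Xi_j>L-\eps\}\cup\Big\{\sum_{i\ne j}\Xi_i\Xi_j>L\eps\Big\}.
\]
Bonferroni's and Markov's inequalities, \eqref{blk2} and the continuity of $\mathcal J$ prove the theorem for $L>0$. For $L=0$, the upper bound is the union bound with \eqref{blk2}, and the lower bound follows by letting $L\downarrow0$.\qed

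\section{Auxiliary results}\label{aux}

Fix $S>0$. Let $s=s_u\in W_u$ be arbitrary in the long regime, and let $s=0$ in the short regime. For $t\in[0,S]$ put $\chi_u(t)=\check u(X(s+\ell t)-ub)$ in Scaling I, and $\chi_u(t)=x_{s+\ell t}$ in Scaling II. Let $\mu_u$ be the law of $\chi_u$ divided by $a_ue^{-\tau u^2s^\beta}$. In Scaling I, $\mu$ is given by \eqref{mu}. In Scaling II, it is given by the same formula with $J=\emptyset$ and $W=Y+Z$.

\begin{lemma}[Local limit]\label{local}
The set $\mathbb A=\{f:\exists t\le S,\ f_I(t)\in\K\}$ has finite $\mu$-measure. For every Borel set $\mathcal A\subset\mathbb A$,
\[
\mu(\mathcal A^\circ)\le\liminf\mu_u(\mathcal A)\le\limsup\mu_u(\mathcal A)\le\mu(\overline{\mathcal A}).
\]
If $F\ge0$ is continuous $\mu$-almost everywhere, then
\begin{equation}\label{fatou}
\int F\,d\mu\le\liminf\int F\,d\mu_u .
\end{equation}
\end{lemma}

\begin{proof}
If $W-x_I$ meets $\K$, then $e^{w^\top x_I}\le e^{C\sup|W|-c|x_I|}$. So $\mu(\mathbb A)<\infty$.

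Let $\bar D$ act as $D$ on $\R^I$ and as the identity on $\R^J$. Condition on $X(s)=u\tilde b-\bar D^{-1}x$. We have $\Sigma-\Sigma(s)=(A+A^\top)s^\beta+o(u^{-2})$. Hence, locally uniformly in $x$,
\[
\frac{\varphi_{\Sigma(s)}(u\tilde b-\bar D^{-1}x)}{\varphi_\Sigma(u\tilde b)\,e^{-\tau u^2s^\beta}}\to e^{w^\top x_I-\frac12x_J^\top(\Sigma^{-1})_{JJ}x_J}.
\]
Put $\Delta(t)=\Sigma(s)-R(s+\ell t,s)$. By \eqref{Delta}, and by (E) in Scaling II, $\bar D\Delta\to0$ uniformly. The conditional mean of $\bar D(X(s+\ell t)-u\tilde b)$ is therefore
\[
-x-\bar D\Delta(t)\Sigma(s)^{-1}(u\tilde b-\bar D^{-1}x)=-x-u\bar D\Delta(t)w+o(1).
\]
By \eqref{Delta} again, this converges uniformly to $(\E W(t),0_J)-x$. In the long regime we use here that $u^2((s+\ell t)^\beta-s^\beta)\to0$.

The conditional covariance differs by $o(1)$ from the covariance of $\bar D(X(s+\ell t)-X(s))$. In the latter the terms containing $A$ cancel. By \eqref{exp} and (E), it converges to the covariance of $(W,0_J)$. Tightness follows from \eqref{holder} and the increment bound for $X_J$. So the conditional law of $\chi_u$ converges weakly to the law under the integral in \eqref{mu}.

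By Lemma~\ref{blocks}(i) with $t=s$, the values $|x|>K$ contribute $O(e^{-cK})$ to $\mu_u(\mathbb A)$. The portmanteau theorem and Fatou's lemma give all the claims.
\end{proof}

\begin{lemma}[From blocks to the whole interval]\label{glue}
Let $\sA(E)$ be the event that a functional satisfying (B1) exceeds its level on $E$. Suppose that for every $S$, uniformly over the points $s$ allowed above,
\begin{equation}\label{loc}
\PP\{\sA([s,s+S\ell])\}=(H(S)+o(1))\,a_ue^{-\tau u^2s^\beta},
\end{equation}
where $H$ is finite and $H\not\equiv0$. In the short regime, $\PP\{\sA([0,T])\}\sim H(\infty)a_u$ with $H(\infty)\in(0,\infty)$. In the long regime, suppose also that for some $p>1$ and all $s,t\in W_u$,
\begin{equation}\label{pair}
\PP\{\sC([s,s+\ell])\cap\sC([t,t+\ell])\}\lesssim a_u(1+|t-s|/\ell)^{-p}.
\end{equation}
Then $\mathcal H=\lim H(S)/S$ exists in $(0,\infty)$, and $\PP\{\sA([0,T])\}\sim\mathcal H\,a_u\Theta_u/\ell$.
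\end{lemma}

\begin{proof}
By (B1), $H$ is non-decreasing. In the short regime,
\[
\sA([0,S\ell])\subset\sA([0,T])\subset\sA([0,S\ell])\cup\sX([S\ell,T]).
\]
By Lemma~\ref{blocks}(iii), all limit points of $\PP\{\sA([0,T])\}/a_u$ lie between $H(S)$ and $H(S)+Ce^{-cS^\beta}$. So $H$ is bounded, and we let $S\to\infty$.

In the long regime, take an integer $S$ and cut $W_u$ into blocks $B_j$ of length $S\ell$. The remainder costs $O(a_u)$, by Lemma~\ref{blocks}(i). By (B1),
\[
\bigcup_j\sA(B_j)\subset\sA\Big(\bigcup_jB_j\Big)\subset\bigcup_j\sA(B_j)\cup\bigcup_{i\ne j}\big(\sC(B_i)\cap\sC(B_j)\big).
\]
Indeed, if exactly one block contains an exceedance, apply (B1) to that block and the union of the others.

Divide the blocks into cells of length $\ell$. Each block contains at most $\min(k,S)$ cells whose translate by $k\ell$ lies in a later block. Put $\Theta_{u,\Lambda}=\int_{W_u}e^{-\tau u^2t^\beta}dt$. Bonferroni's inequality, \eqref{loc} and \eqref{pair} give
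\[
\limsup_{u\to\infty}\Big|\frac{\PP\{\sA(W_u)\}}{a_u\Theta_{u,\Lambda}/\ell}-\frac{H(S)}S\Big|\le C_\Lambda\sum_{k\ge1}\min(k/S,1)\,k^{-p}.
\]
The right side tends to $0$ as $S\to\infty$. So $H(S)/S$ is Cauchy along the integers, and it converges by the monotonicity of $H$. Under (D), Lemma~\ref{blocks}(iii) allows us to let $\Lambda\to\infty$.

For positivity, choose an integer $S_0$ with $H(S_0)>0$. Keep only the blocks $\ell[jm,jm+S_0]$, where $m>2S_0$. Bonferroni's lower bound gives
\[
m\mathcal H\ge H(S_0)-CS_0^2\sum_{j\ge1}(jm)^{-p},
\]
which is positive for large $m$.
\end{proof}

For independent coordinates the next fact is known \cite{Tal}. The proof below extends L\'evy's scaling argument for planar Brownian motion and applies to every $V$.

\begin{lemma}\label{null}
Suppose that $Y=Y_{\alpha,V}$ takes values in an $r$-dimensional space, where $r\alpha=2$ and $\alpha<2$. Then $\mes Y([0,1])=0$ almost surely.
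\end{lemma}

\begin{proof}
The covariances of the increments of $Y$ tend to $0$ at large distances. So the integrable sequence $m_k=\mes Y([k,k+1])$ is stationary and ergodic. By self-similarity, $m_0$ has the law of $N^{-1}\mes Y([0,N])$. This variable is at most $N^{-1}\sum_{k<N}m_k$, which tends to $\E m_0$. Hence $m_0\le\E m_0$ almost surely, and so $m_0=\E m_0$ almost surely. But $\PP\{\sup_{[0,1]}|Y|<\eps\}>0$ for every $\eps>0$. Therefore $\E m_0=0$.
\end{proof}

\begin{lemma}\label{range}
Let $Y$ be as in Theorem~\ref{T2}, and let $E$ be a compact interval. Almost surely, $\lt^y(E)>0$ for almost every $y\in Y(E)$.
\end{lemma}

\begin{proof}
After a linear change of variables, $Y$ consists of $r$ independent fractional Brownian motions of index $\gamma=\alpha/2$. Fix $t$. For $N\le j<2N$ put $E_j=[t+2^{-j},t+2^{1-j}]$ and
\[
\mathcal I_j=2^{j(2-r\gamma)}\int\lt^y(E_j)^2\,dy,\qquad O_j=2^{j\gamma}\sup_{0\le v\le2^{1-j}}|Y(t+v)-Y(t)| .
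\]
The prediction variance of fractional Brownian motion at lag $h$ is at least $ch^{2\gamma}$ \cite{Pitt}. By Plancherel's identity, the conditional expectation of $\mathcal I_j$ given the path up to $\min E_j$ is therefore at most
\[
C\,2^{j(2-r\gamma)}\iint_{E_j^2}|v-v'|^{-r\gamma}\,dv\,dv'\le C .
\]
Successive conditioning gives $\E\prod_j(1+\mathcal I_j)\le C^N$.

The sum $\sum_jO_j$ has mean $O(N)$. It is the supremum of the centered Gaussian variables $\sum_j2^{j\gamma}e_j^\top(Y(t+v_j)-Y(t))$, over unit vectors $e_j$ and $0\le v_j\le2^{1-j}$. The covariance of the terms $i$ and $j$ is $O(2^{-\min(\gamma,1-\gamma)|i-j|})$, so these variables have variance $O(N)$. By the Borell--TIS and Markov inequalities, there is $K$ such that
\[
\PP\Big\{\sum_j\big(O_j+\log(1+\mathcal I_j)\big)>KN\Big\}\le8^{-N}.
\]
By the Borel--Cantelli lemma, almost surely for all large $N$, every $t\in E\cap4^{-N}\mathbb Z$ has an index $j\in[N,2N)$ with $O_j\le K$ and $\mathcal I_j\le e^K$.

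Let $t'$ be an interior point of $E$. Choose such a $t$ with $t\le t'<t+4^{-N}$. For large $N$ we have $E_j\subset E$. Up to a null set, $\{y:\lt^y(E_j)>0\}$ lies within distance $2K2^{-j\gamma}$ of $Y(t')$. By Cauchy--Schwarz, its measure is at least
\[
|E_j|^2\Big/\int\lt^y(E_j)^2\,dy\ge e^{-K}2^{-jr\gamma}.
\]
So the set $\{y:\lt^y(E)>0\}$ has positive upper density at $Y(t')$. By Lebesgue's density theorem, almost every point with this property belongs to the set.
\end{proof}

\section{Technical estimates}\label{tech}

From \eqref{exp}, for $h=t-s\ge0$,
\begin{gather}
\Sigma(s)-R(t,s)=A(t^\beta-s^\beta)+Vh^\alpha+\cE(t,s)-\cE(s,s),\label{Delta}\\
\cov(X(t)-X(s))=(V+V^\top)h^\alpha+o(h^\alpha+t^\beta).\label{incr}
\end{gather}
In both scalings, for $h\le S\ell$ (and $t$ near $0$ under (D)),
\begin{equation}\label{holder}
\E|D(X_I(t)-X_I(s))|^2\lesssim(h/\ell)^{\min(\alpha,\beta)}.
\end{equation}

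\begin{lemma}\label{gauss}
Let $G$ be a centered Gaussian vector in $\R^m$ with $K^{-1}\Id\preceq\cov G\preceq K\Id$. Let $\zeta$ be a continuous centered process, jointly Gaussian with $G$, whose supremum norm satisfies $\E\|\zeta\|\le K$. Then for $a\ge0$ and Borel $f\ge0$,
\[
\E f(G)e^{a\|\zeta\|}\le C(m,K,a)\int f .
\]
\end{lemma}

\begin{proof}
Regress $\zeta$ on $G$, and let $\zeta^\perp$ be the residual. It is independent of $G$, and $\|\zeta\|\le\|\zeta^\perp\|+C|G|$ by Cauchy--Schwarz. By the Jensen and Borell--TIS inequalities, $\E e^{a\|\zeta^\perp\|}\le\E e^{a\|\zeta\|}\le C$. Finally, the density of $G$ multiplied by $e^{aC|x|}$ is bounded.
\end{proof}

\begin{lemma}[Block estimates]\label{blocks}
Fix $S>0$. There are $c,\delta>0$ such that the following holds for large $u$. Let $s\le t$, with $t\le\delta$ under (D). Put $\sigma^2=\var(w^\top(X(t)-X(s)))$, $k=(t-s)/\ell$ and
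\[
M(s,t)=\E\big[e^{c(|x_s|+|x_t|+|X(s)-u\tilde b|)};\ \sC([s,s+S\ell])\cap\sC([t,t+S\ell])\big].
\]
\begin{enumerate}[(i)]
\item $M(s,t)\lesssim a_u\exp(-\tau u^2t^\beta/4-u^2\sigma^2/9)$.
\item In Scaling I, let $\alpha<\beta$, $s,t\in W_u$ and $\ell\le t-s\le\delta$. Then the bound in (i) may be multiplied by $k^{-r\alpha/2}$. If $((V-V^\top)w)_I\ne0$, it may instead be multiplied by $e^{-ck^{\alpha/2}}$.
\item Under (D), uniformly in $v\ge1$,
\[
\PP\{\sX([vu^{-2/\beta},T])\}\lesssim a_u\big(e^{-cv^\beta}u^{-2/\beta}/\ell+e^{-cu^2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z_*=\frac12w^\top(X(s)+X(t))$. Let $Q$ be the probability measure with density proportional to $e^{uZ_*}$. It preserves covariances and gives $X(v)$ the mean $u\cov(X(v),Z_*)$. With $g_0=w^\top\Sigma w$ we have
\[
uZ_*=u^2g_0+\tfrac12w^\top(x_s+x_t),\qquad\var Z_*=g_0-(1+o(1))\tau(s^\beta+t^\beta)-\sigma^2/4 .
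\]
So for every random variable $\Phi\ge0$,
\begin{equation}\label{tilt}
\E\Phi=\exp\Big(-\frac{u^2g_0}2-\frac{1+o(1)}2\tau u^2(s^\beta+t^\beta)-\frac{u^2\sigma^2}8\Big)\,\E_Q\big[\Phi\,e^{-w^\top(x_s+x_t)/2}\big].
\end{equation}

Let $O$ be the supremum of $|x_{v+h}-x_v|$ over $v\in\{s,t\}$ and $0\le h\le S\ell$. On the event in the definition of $M$, the cone condition gives $w^\top x_v\ge c_1|x_v|-CO$ for $v=s,t$, where $c_1=\min_{i\in I}w_i$.

Write $Z_*=w^\top X(v)\pm\frac12w^\top(X(t)-X(s))$. By \eqref{holder} and Cauchy--Schwarz, the $Q$-mean of $x_{v+h}-x_v$ has norm at most
\[
u\big|D\big((\Sigma(v)-R(v+h,v))w\big)_I\big|+Cu\sigma\le C_\eps+\eps u^2t^\beta+Cu\sigma .
\]
The last step uses \eqref{Delta}, (E) in Scaling II, and $(v+h)^\beta\le(1+\eps)v^\beta+C_\eps h^\beta$. Here $\eps$ is as small as we like if $\delta$ is small. The $Q$-mean of $X(s)-u\tilde b$ is $O(us^\beta+u\sigma)$, so it obeys the same bound.

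Let $\zeta$ consist of the $Q$-centered versions of these increments and of $X(s)$. By \eqref{holder} and Dudley's bound, $\E_Q\|\zeta\|\le C$. Take $c\le c_1/4$, and absorb the means into the prefactor of \eqref{tilt}. We obtain
\begin{equation}\label{core}
M(s,t)\lesssim e^{-u^2g_0/2-\tau u^2t^\beta/4-u^2\sigma^2/9}\,\E_Q\,e^{C\|\zeta\|-c|x_s|-c|x_t|}.
\end{equation}
Apply Lemma~\ref{gauss}, with $G$ the centered version of $X_I(s)$. It bounds the last expectation by $C/\det D$, which proves (i).

(ii) Let $h=t-s$. Let $N$ be the orthogonal projection of $h^{-\alpha/2}(X_I(t)-X_I(s))$ onto the range of $(V+V^\top)_{II}$. On $W_u$ we have $t^\beta\lesssim u^{-2}$. So \eqref{Delta} and \eqref{incr} show that, for $u^{-2/\alpha}\le h\le\delta$,
\begin{equation}\label{nondeg}
c\Id\preceq\cov\big(X_I(s),N\big)\preceq C\Id .
\end{equation}
Here $\cov$ denotes the covariance matrix of the joint vector, whose off-diagonal block is $O(h^{\alpha/2})$. Also $|x_t-x_s|\ge k^{\alpha/2}|N|$. In \eqref{core}, use $|x_s|+|x_t|\ge\frac12(|x_s|+|x_t-x_s|)$. Then apply Lemma~\ref{gauss} to the centered version of $(X_I(s),N)$. The integration over $N$ produces the factor $k^{-r\alpha/2}$.

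For the second claim, note that
\begin{align*}
\E_Q(x_t-x_s)&=\tfrac12u^2\big((R(t,s)-R(s,t)+\Sigma(t)-\Sigma(s))w\big)_I\\
&=-\tfrac12k^\alpha\big(((V-V^\top)w)_I+o(1)\big)+O(1),
\end{align*}
where $o(1)$ is small for small $\delta$ and large $u$. The centered version $\zeta'$ of $k^{-\alpha/2}(x_t-x_s)$ has bounded variance. For large $k$,
\[
|x_t-x_s|\ge k^{-\alpha/2}|x_t-x_s|\ge ck^{\alpha/2}-|\zeta'| .
\]
Adjoin $\zeta'$ to $\zeta$ and conclude as in (i). For bounded $k$ the claim is (i).

(iii) Summing (i), with $s=t$ and $S=1$, over the cells of length $\ell$ in $[vu^{-2/\beta},\delta]$ gives the first term. On $[\delta,T]$, let $w(t)\ge0$ be the vector $w$ associated with $\Sigma(t)$. It is continuous in $t$. If $X(t)>ub$, then $w(t)^\top X(t)/g(t)>u$. This variable has variance $1/g(t)\le1/(g(0)+c)$. The Borell--TIS inequality gives the second term.
\end{proof}

\end{document}
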